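\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\paragraph*{Proof}}
  {\hspace*{1ex}\hfill\rule{1ex}{1ex}\medskip}

\newcommand{\calI}{{\cal I}}
\newcommand{\pt}[1]{\langle #1 \rangle}

\title{Polyatomic Structures with Two Given X-Rays:\\
       A Short NP-Completeness Proof for Two and Three Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A basic task of discrete tomography is to place atoms of $c$ types on a grid
so that every row and every column receives a prescribed number of atoms of
each type. Deciding whether this can be done is easy for $c=1$. Chrobak and
D\"urr showed that it is strongly NP-complete for $c=3$, and D\"urr,
Gui\~nez and Matamala extended this to $c=2$. Both proofs pass a candidate
vertex cover along a chain of gadgets and use majorization to find a stretch
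of the chain in which it does not change.

We give a short proof for all $c\ge 2$ that needs no chain, no majorization,
and no theory of 0-1 matrices. The reduction is from 3-Dimensional Matching.
It spends six rows on each triple, and a single weighted sum describes all
realizations of the resulting instance.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

High-resolution electron microscopy can count the atoms that lie behind one
another in a thin crystal \cite{KSBSKO95}. The list of these counts, over all
lattice lines of one direction, is called a {\em discrete X-ray}. Only a few
directions can be measured, and so one would like to recover the crystal from
very few X-rays. If the crystal is made of several elements, with a separate
count for each of them, we speak of a {\em polyatomic structure}.

We consider planar structures, measured horizontally and vertically. Such a
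structure is a matrix with entries in $\{0,1,\dots,c\}$, where $1,\dots,c$
are the atom types and $0$ is a hole. We refer to all $c+1$ values as
{\em colors}. An instance $\calI$ prescribes, for each atom type $a$, the
number $r^a_i$ of its occurrences in row $i$ and the number $s^a_j$ of its
occurrences in column $j$. A matrix with these {\em row and column sums\/} is
a {\em realization\/} of $\calI$. The sums of the atoms determine those of the
holes, so we may equally well prescribe the sums of all colors. Following
\cite{ChrDur01}, we state the decision problem for square matrices.
\begin{quote}
{\bf $c$-Color Consistency Problem ($c$-CCP)}\\
{\bf Instance:} nonnegative integers $r^a_i$, $s^a_j$, for $1\le a\le c$ and
$1\le i,j\le L$;\\
{\bf Query:} Do they have an $L\times L$ realization?
\end{quote}

For $c=1$ there is a classical polynomial-time algorithm \cite{Ryser63}.
Gardner, Gritzmann and Prangenberg \cite{GaGrPr00} established NP-completeness
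for $c\ge 6$. The main theorem of Chrobak and D\"urr \cite{ChrDur01} is that
3-CCP is NP-complete in the strong sense. D\"urr, Gui\~nez and Matamala
\cite{DuGuMa12} settled the remaining case $c=2$ by keeping the plan of
\cite{ChrDur01} and changing the gadget. Theirs is the simplest earlier proof
that we know of.

In this paper we prove both theorems by a different and shorter argument.
The only outside fact that it uses is the NP-completeness of 3-Dimensional
Matching.

Two of our ingredients are adapted from work on other problems. One is to
force entries by the sign of a linear weight, leaving free only the entries of
weight zero. Deza, Levin, Meesum and Onn \cite{DeLeMeOn18} use this device for
degree sequences of hypergraphs, and an argument of the same kind occurs in the
work of Brunetti, Del Lungo and Gerard \cite{BrDeGe01} on three-dimensional
lattice sets. The other is to encode a triple by a cyclic exchange among three
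layers, as De Loera and Onn \cite{DeLOnn04} do for three-way tables; compare
also the timetables of \cite{EvItSh76}. Our contribution is the construction in
Section~\ref{sec:rotation}, which turns the three colors of a matrix into the
three directions of a triangular lattice.

Section~\ref{sec:idea} outlines the argument. Section~\ref{sec:points}
introduces an auxiliary problem about points and lines. We express this
problem by matrices in Section~\ref{sec:rotation}, and we encode matchings in
it in Section~\ref{sec:hexagon}. The two steps are combined in
Section~\ref{sec:proof}, and Section~\ref{sec:final} notes some consequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Idea Behind the Proof}\label{sec:idea}

Our starting point is one of Karp's NP-complete problems \cite{Karp72}.
\begin{quote}
{\bf 3-Dimensional Matching Problem}\\
{\bf Instance:} disjoint sets $W_0,W_1,W_2$ of $q$ elements each, and a set
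$F\subseteq W_0\times W_1\times W_2$ of $m$ triples;\\
{\bf Query:} Is there a {\em perfect matching}, that is, a set $M\subseteq F$
such that each element lies in exactly one triple of $M$?
\end{quote}
Let $\deg(e)$ be the number of triples that contain the element $e$. We may
assume that $q\ge 1$ and that $\deg(e)\ge 1$ for all $e$. In particular,
$q\le m$.

In \cite{ChrDur01,DuGuMa12}, a candidate vertex cover is copied from block to
block of a large matrix, and each edge is tested on its own copy. The copying
is not exact: the candidate may move upward in the majorization order. One
therefore has to force a frame around the blocks, analyze the blocks with the
theory of 0-1 matrices, bound the depth of the order, and repeat all tests
until some complete round of them sees a single candidate.

We do not copy anything. A binary choice is stored in one row, in three free
cells. These hold either the colors $0,1,2$ or the colors $1,2,0$. The row sums
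cannot tell the two states apart, but the three columns of the free cells can.
Thus each row makes a choice and each column counts choices.

The difficulty is to keep all the other cells fixed. We fill each row with
three runs of the form ``one color up to a threshold, then another color'', and
we put the free cells at the thresholds. If the three thresholds of every row
add up to zero, one weighted sum shows that no other cell can change. So the
rows should be points of the plane $p_0+p_1+p_2=0$, and the columns should be
lines in that plane.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Point Sets with Given Line Sums}\label{sec:points}

Let $P$ be a finite set of integer points $p=(p_0,p_1,p_2)$, each satisfying
$p_0+p_1+p_2=0$. A {\em line\/} is a pair $(k,v)$, with $k\in\{0,1,2\}$, such
that $p_k=v$ for at least one $p\in P$. The points with $p_k=v$ {\em lie on\/}
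this line, and $k$ is its {\em direction}. Each line is given an integer
{\em demand\/} $d(k,v)$, between $0$ and the number of points on it.
A {\em selection\/} for $(P,d)$ is a set $Q\subseteq P$ that has exactly
$d(k,v)$ points on each line $(k,v)$.

We call $(P,d)$ {\em balanced\/} if
\begin{equation}\label{eqn:balance}
   \sum_{(k,v)} v\,d(k,v) \;=\; 0 .
\end{equation}
If a selection $Q$ exists, the left side equals
$\sum_{p\in Q}(p_0+p_1+p_2)=0$. So only balanced pairs can have selections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Rotation Lemma}\label{sec:rotation}

We use matrices in the colors $0,1,2$, with one row for each point $p\in P$ and
one column for each line $(k,v)$. The columns of direction $k$ form
{\em block\/} $k$. Colors and directions are taken modulo 3. For
$Q\subseteq P$, define the matrix $T_Q$ by
\[
   T_Q[p,(k,v)] \;=\;
   \begin{cases}
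      k+1 & \text{if $v<p_k$, or if $v=p_k$ and $p\in Q$,}\\
      k   & \text{otherwise.}
   \end{cases}
\]
Only the three cells of row $p$ with $v=p_k$ depend on $Q$. We call them
{\em free}. Figure~\ref{fig:example} gives an example.

\begin{figure}[htb]
\[
\begin{array}{r|ccc|ccc|ccc|l}
 & \multicolumn{3}{c|}{k=0} & \multicolumn{3}{c|}{k=1}
 & \multicolumn{3}{c|}{k=2} & \\
 v= & -1&0&1 & -1&0&1 & -1&0&1 & \\ \hline
 (1,0,-1) & 1&1&\boxed{1} & 2&\boxed{2}&1 & \boxed{0}&2&2 & \in Q\\
 (0,-1,1) & 1&\boxed{1}&0 & \boxed{2}&1&1 & 0&0&\boxed{0} & \in Q\\
 (-1,1,0) & \boxed{1}&0&0 & 2&2&\boxed{2} & 0&\boxed{0}&2 & \in Q\\
 (1,-1,0) & 1&1&\boxed{0} & \boxed{1}&1&1 & 0&\boxed{2}&2 & \\
 (0,1,-1) & 1&\boxed{0}&0 & 2&2&\boxed{1} & \boxed{2}&2&2 & \\
 (-1,0,1) & \boxed{0}&0&0 & 2&\boxed{1}&1 & 0&0&\boxed{2} &
\end{array}
\]
\caption{\em\small A matrix $T_Q$ for six points and nine lines, with the free
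cells boxed. Here $Q$ is a selection when all demands are $1$.}
\label{fig:example}
\end{figure}

Define the instance $\calI(P,d)$ as follows.
\begin{itemize}
\item Its row sums are those of $T_\emptyset$.
\item Column $(k,v)$ must have $|\{p\in P: p_k>v\}|+d(k,v)$ cells of color
$k+1$, and its remaining cells must have color $k$.
\end{itemize}
In other words, column $(k,v)$ must have $d(k,v)$ more cells of color $k+1$
than it has in $T_\emptyset$, and no cell of color $k+2$. By the bounds on the
demands, all these sums lie between $0$ and $|P|$.

\begin{lemma}\label{lem:rotation}
If $(P,d)$ is balanced, then the realizations of $\calI(P,d)$ are exactly the
matrices $T_Q$ for which $Q$ is a selection.
\end{lemma}

\begin{Proof}
Putting $p$ into $Q$ changes the free cells of row $p$ from $0,1,2$ to $1,2,0$.
This keeps the row sums, and it turns one $k$ into $k+1$ in the column of each
line $(k,v)$ through $p$. Hence $T_Q$ is a realization if and only if $Q$ is a
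selection. It remains to show that every realization $T$ has the form $T_Q$.

In block $k$, both $T$ and $T_\emptyset$ use only the colors $k$ and $k+1$.
Going from $T_\emptyset$ to $T$, let $\delta(p,k,v)$ be $1$ if the cell
$[p,(k,v)]$ changes from $k$ to $k+1$, let it be $-1$ if the cell changes from
$k+1$ to $k$, and let it be $0$ otherwise. By the definition of $T_\emptyset$,
we have $\delta(p,k,v)\le 0$ for $v<p_k$ and $\delta(p,k,v)\ge 0$ for
$v\ge p_k$. Thus
\begin{equation}\label{eqn:sign}
   (v-p_k)\,\delta(p,k,v)\;\ge\;0 \qquad\text{for every cell.}
\end{equation}

The column sums give $\sum_p\delta(p,k,v)=d(k,v)$. To use the row sums, put
$h_k(p)=\sum_v\delta(p,k,v)$. In row $p$, the number of cells of color $k+1$
changes by $h_k(p)$ in block $k$ and by $-h_{k+1}(p)$ in block $k+1$, and this
color does not occur in the third block. The total change is zero, so
$h_0(p)=h_1(p)=h_2(p)$. Call this number $h(p)$. Summing (\ref{eqn:sign}) over
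all cells and using (\ref{eqn:balance}), we obtain
\[
   \sum_{p,k,v}(v-p_k)\,\delta(p,k,v)
   \;=\; \sum_{(k,v)} v\,d(k,v) \;-\; \sum_p h(p)\,(p_0+p_1+p_2)
   \;=\; 0 .
\]
So every term in (\ref{eqn:sign}) is zero, which means that only free cells
change. Consequently $\delta(p,k,p_k)=h(p)$ for $k=0,1,2$, and this value is
$0$ or $1$. Therefore $T=T_Q$ for $Q=\{p: h(p)=1\}$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Hexagon Gadget}\label{sec:hexagon}

We now turn an instance of 3-Dimensional Matching into a pair $(P,d)$. Identify
the $3q$ elements with the numbers $0,3,\dots,9q-3$, and the $m$ triples with
the numbers $0,9q,\dots,9q(m-1)$. For a triple $t$, an element $e$, and
$j\in\{0,1,2\}$, let
\[
   \pt{t,e,j} \;=\; (\,t-e,\;\; e-j,\;\; j-t\,).
\]
The three coordinates add up to zero. Each of them also determines the two
numbers from which it is formed: reduce $t-e$ modulo $9q$, and reduce $e-j$ and
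$j-t$ modulo $3$.

A triple $t$ with elements $e_0\in W_0$, $e_1\in W_1$, $e_2\in W_2$ contributes
six points to $P$, namely
\[
   a_j(t)=\pt{t,e_j,j} \qquad\text{and}\qquad b_j(t)=\pt{t,e_j,j+1},
   \qquad j=0,1,2,
\]
where $j+1$, like every subscript, is reduced modulo 3. By the observation
above, these $6m$ points are distinct, and the following table lists every line
once, together with all the points on it. The last column defines the demands.
\begin{center}
\begin{tabular}{c|l|l|c}
direction & one line for each & points on the line & demand\\ \hline
0 & $t$ and $j$          & $a_j(t)$ and $b_j(t)$               & 1\\
2 & $t$ and $j$          & $b_j(t)$ and $a_{j+1}(t)$           & 1\\
1 & $j$ and $e\in W_j$   & $a_j(t)$ for all $t$ containing $e$ & 1\\
1 & $j$ and $e\in W_j$   & $b_j(t)$ for all $t$ containing $e$ & $\deg(e)-1$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:hexagon}
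The selections for $(P,d)$ are in one-to-one correspondence with the perfect
matchings.
\end{lemma}

\begin{Proof}
The lines of directions 0 and 2 join consecutive points of the hexagons
\[
   a_0(t),\; b_0(t),\; a_1(t),\; b_1(t),\; a_2(t),\; b_2(t).
\]
A set $Q$ meets their demands if and only if it takes every second point of each
hexagon. This means that, for some $M\subseteq F$, the set $Q$ consists of the
$a$-points of the triples in $M$ and the $b$-points of the other triples. If an
element $e$ lies in $\mu$ triples of $M$, then $Q$ has $\mu$ and $\deg(e)-\mu$
points, respectively, on the two lines of direction 1 that belong to $e$. Their
demands are met if and only if $\mu=1$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The NP-Completeness Proof}\label{sec:proof}

\subsection{The Reduction}

Fix $c\ge 2$. Given an instance of 3-Dimensional Matching, build the pair
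$(P,d)$ of Section~\ref{sec:hexagon}. If it is not balanced, output a fixed
instance that has no realization. Otherwise form $\calI(P,d)$, which has $6m$
rows and $L=6m+6q$ columns. Keep its sums for the atoms 1 and 2, append $6q$ rows
with all atom sums equal to zero, and set all sums of the atoms $3,\dots,c$ to
zero. The result is an $L\times L$ instance $\calI$ of $c$-CCP.

\subsection{Correctness}

\begin{theorem}
For every fixed $c\ge 2$, and in particular for $c=3$, the problem $c$-CCP is
NP-complete in the strong sense.
\end{theorem}

\begin{Proof}
A realization has $L^2$ entries and is easy to check, so $c$-CCP is in NP.

If $(P,d)$ is not balanced, then it has no selection. By
Lemma~\ref{lem:hexagon} there is no perfect matching, and the output is correct.
Suppose that $(P,d)$ is balanced. The appended rows can hold only holes, and the
atoms $3,\dots,c$ cannot occur, so the realizations of $\calI$ correspond to
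those of $\calI(P,d)$. These correspond to selections by
Lemma~\ref{lem:rotation}, and hence to perfect matchings by
Lemma~\ref{lem:hexagon}. Thus $\calI$ has a realization if and only if a perfect
matching exists.

Finally, $\calI$ is a list of $2cL$ integers between $0$ and $L\le 12m$. It can
be written down in polynomial time even in unary, which gives NP-completeness in
the strong sense.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}\label{sec:final}

\paragraph*{Size and counting.}
The side of our matrix is linear in the number of triples. For a graph with $n$
vertices and $m$ edges, the matrices of \cite{ChrDur01,DuGuMa12} have side up to
order $mn^3$. Our reduction also preserves the number of solutions. Since
counting perfect 3-dimensional matchings is \#P-hard (see
\cite[Theorem~2.2]{BDDHKK20}), so is counting realizations, for every $c\ge 2$.

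\paragraph*{Flows and statistical tables.}
As explained in \cite{ChrDur01}, 2-CCP is an integral two-commodity flow problem
in a complete bipartite network with unit capacities. With one layer for each
color, it also asks for an $L\times L\times 3$ table with given line sums in
which all sums across the layers equal 1. The hardness of these two problems,
which follows from \cite{DuGuMa12}, thus also follows from
Lemmas~\ref{lem:rotation} and~\ref{lem:hexagon}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
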